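\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dpr}{d_{prim}}
\newcommand{\fp}{f_{prim}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The primitivity index of words without high powers]{The primitivity index of words without high powers, and laws for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cyclically reduced word of large length $n$ in a free group, in which no subword is repeated more than $\kappa$ times in a row, is primitive in a subgroup of index at most $\kappa n^{1/2-\delta}$. Here $\delta>0$ is an absolute constant. We obtain the same bound in Marshall Hall's theorem for subgroups of moderate rank. It follows that a law for the symmetric group $S_d$ which contains no high power has length at least $d^{2+\delta}$.
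\end{abstract}

\maketitle

\section{Introduction}

Let $F_N$ be the free group with a basis $A$ of size $N\ge2$. By a theorem of Marshall Hall~\cite{Hall}, each finitely generated subgroup of $F_N$ is a free factor of a subgroup of finite index. Stallings' proof~\cite{St} bounds this index by the number of vertices of the subgroup graph. Gupta and Kapovich~\cite{GK} asked how large the index really has to be for cyclic subgroups. Their \emph{primitivity index} $\dpr(w)$ is the least index of a subgroup that has $w$ as a member of a free basis. Their function $\fp(n)$ is the largest value of $\dpr(w)$ on words of length at most $n$ other than proper powers. They showed that $\dpr(w)\le |w|$, with equality for powers of a generator, and gave lower bounds for $\fp(n)$. Kapovich and Simon~\cite{KS} proved that $\dpr(a^nb^n)=O(\log n)$. We know of no published sublinear upper bound beyond such special families.

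Upper bounds for $\dpr$ are tied to quantitative residual finiteness, as Bou-Rabee observed in the appendix to~\cite{GK}. If $w$ is primitive in $H$, then $w$ lies outside some subgroup of index $2$ in $H$. Hence
\begin{equation}\label{e:law}
\text{if $w$ is a law for $S_d$, then } d<2\dpr(w).
\end{equation}
Buskin~\cite{Bu} proved that a nontrivial law for $S_d$ has length at least $2d-O(1)$. Beker, Mili\'cevi\'c and Mrazovi\'c~\cite{BMM} recently raised this to $\frac52d-O(1)$. Kozma and Thom~\cite{KT} constructed laws of quasipolynomial length, and Bradford and Thom~\cite[Problem 4.3]{BT} ask for lower bounds such as $d\log d$ or $d^2$. For laws $uv^{-1}$ with $u,v$ positive, a quadratic bound follows from Robson's theorem~\cite{Ro2} that two positive words of length $n$ are separated by an action on $O(\sqrt n)$ points.

In this paper we get below the square root for all words, positive or not, that contain no high power. The \emph{exponent} of a nontrivial reduced word is the largest integer $k$ such that it has a subword $u^k$ with $u\neq1$. Put $\delta=10^{-7}$; we have not tried to optimize this number.

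\begin{thm}\label{thm:A}
Let $N\ge2$ and let $n$ be sufficiently large. Every nontrivial cyclically reduced word $w\in F_N$ of length at most $n$ and exponent at most $\kappa$ satisfies
\[
\dpr(w)\le \kappa\, n^{1/2-\delta}.
\]
\end{thm}

\begin{cor}\label{cor:B}
Let $N\ge 2$ and let $d$ be sufficiently large. If a nontrivial cyclically reduced word in $F_N$ is a law for $S_d$ and has exponent at most $d^{\delta}$, then its length is at least $d^{2+\delta}$.
\end{cor}

Thus cube-free laws, for example, have superquadratic length. Applied to the cyclically reduced form of $uv^{-1}$, Theorem~\ref{thm:A} also shows that two distinct cube-free words $u,v$ of length at most $n$ are separated by an action on $O(n^{1/2-\delta})$ points. This improves Robson's bound for such words.

Theorem~\ref{thm:A} is the rank one case of a quantitative form of Hall's theorem; see Theorem~\ref{t:main} below. The \emph{arcs} of a Stallings graph are the paths into which it is cut by the base vertex and the vertices of degree at least $3$.

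\begin{thm}\label{thm:C}
Let $N\geq 2$ and let $n$ be sufficiently large. Let $H\le F_N$ be nontrivial, of rank at most $n^{1/4}$. Suppose that the Stallings graph of $H$ has at most $n$ edges, and that the labels of its arcs have exponent at most $\kappa$. Then $H$ is a free factor of a subgroup of index at most $\kappa\, n^{1/2-\delta}$.
\end{thm}

Since $\dpr(a^n)=n$, a bound that covers all words has to depend on $\kappa$. We expect that the factor $\kappa$ can be dropped when $w$ is not a proper power, but we have not proved this. Our results therefore give no new bound for $\fp(n)$ itself, and Corollary~\ref{cor:B} does not cover laws containing high powers.

The proofs start from the Stallings graph and send most of each long arc through a common auxiliary graph, which we call a trap. Section~\ref{s:traps} shows that a trap with $S$ vertices can be shared by about $S$ arcs, up to losses that we control. Section~\ref{s:linear} shows that random permutations give traps for arcs of length almost $S$. Together these facts lead to the exponent $1/2$.

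To do better we need a trap that holds a path for much longer than its number of vertices. Such a path crosses a typical edge many times, so we cannot rely on fresh edges for randomness. In Section~\ref{s:cover}, the main part of the paper, we construct a random cover in which linear independence of homology classes takes their place. In Section~\ref{s:long} we use this independence to make the path perform a simple random walk on a line, which is slow to escape. The main theorems are deduced in Section~\ref{s:proofs}.

Several ingredients have appeared elsewhere. Edges crossed exactly once are the basic tool of~\cite{Bu,BMM}. Robson~\cite{Ro1} used the fact that occurrences of an aperiodic word are far apart. Revealing random permutations along a trajectory goes back to Broder and Shamir~\cite{BS}; see~\cite{Eb} for its use with words and for its pitfalls. Covers were used to control the walk along a prescribed word by Borodin, Ruzzo and Tompa~\cite{BRT}, in their work on universal traversal sequences.

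\section{Preliminaries}

\begin{conv}
The rank $N$ is fixed, and implied constants may depend on it. An event holds \emph{with high probability} if its probability tends to $1$.
\end{conv}

\subsection{Graphs and free factors}

We use the language of folded $A$-graphs from~\cite{St,KM}. All graphs are finite, and morphisms preserve labels. A connected folded $A$-graph is a subgraph of a cover of the rose with the same vertex set~\cite[Lemma 8.10]{KM}. Its fundamental group is a free factor of the fundamental group of that cover.

A \emph{marked graph} is a connected folded $A$-graph with a nonempty set of marked vertices that includes all vertices of degree other than $2$. The marked vertices cut the graph into \emph{arcs}. The exponent of an arc is the exponent of its label. A morphism $f:\Gamma\to\Gamma'$ of marked graphs is a \emph{compression} if it sends marked vertices injectively to marked vertices and maps $\pi_1(\Gamma)$ isomorphically onto a free factor of $\pi_1(\Gamma')$. A composition of compressions is a compression.

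\begin{lem}\label{l:private}
Let $f:\Gamma\to\Gamma'$ be a morphism of marked graphs. Suppose that each arc of $\Gamma$ has an edge whose image is not the image of any other edge. Then $f$ maps $\pi_1(\Gamma)$ isomorphically onto a free factor of $\pi_1(\Gamma')$.
\end{lem}

\begin{proof}
Among these edges choose $e_1,\dots,e_k$ whose removal leaves a tree. The image of this tree avoids the edges $f(e_i)$ and contains their endpoints. So the graph $\Gamma''=\Gamma'-\{f(e_1),\dots,f(e_k)\}$ is connected, and $\pi_1(\Gamma')=\pi_1(\Gamma'')*F(t_1,\dots,t_k)$, where $t_i$ corresponds to $f(e_i)$. The generator of $\pi_1(\Gamma)$ corresponding to $e_i$ maps to $g_it_ig_i'$ with $g_i,g_i'\in\pi_1(\Gamma'')$. These elements are part of a free basis.
\end{proof}

\subsection{Words and trajectories}

Let $w=w_1\cdots w_\ell$ be a reduced word. The indices $1,\dots,\ell$ are its \emph{steps}, and an \emph{interval} is a set of consecutive steps. We regard a finite $F_N$-set $X$ as a possibly disconnected cover of the rose. The \emph{trajectory} of $w$ from $x\in X$ is the path from $x$ labelled $w$. Unless stated otherwise, $x$ is uniformly random and independent of everything else. The position after any fixed number of steps then has the same property.

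\begin{lem}\label{l:apart}
In a word of exponent at most $\kappa$, two occurrences of the same word of length $j$ begin more than $j/\kappa$ steps apart.
\end{lem}

\begin{proof}
Occurrences at distance $d\le j/\kappa$ span a subword of length $j+d\geq(\kappa+1)d$ with period $d$.
\end{proof}

\subsection{Probabilistic tools}

Besides the Chernoff--Hoeffding bounds we use three standard facts.
\begin{enumerate}
\item[(P1)] Let $f$ be a function of $m$ independent variables that changes by at most $b$ when one variable changes. Then $\Pr(|f-\mathbb Ef|\geq t)\le2\exp(-\Omega(t^2/mb^2))$. The same holds for a function of boundedly many independent uniform bijections between sets of size at most $m$, if it changes by at most $b$ when two values of one bijection are exchanged~\cite{McD}.
\item[(P2)] The average of $q$ independent $m\times m$ matrices, each of mean zero and norm at most $1$, has norm greater than $1/4$ with probability at most $2m\exp(-\Omega(q))$~\cite{Tr}.
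\item[(P3)] Increasing events in independent random signs are positively correlated~\cite{Har}.
\end{enumerate}

\section{Traps and compression}\label{s:traps}

For a reduced word $w$ of length $\ell\ge10\rho$, where $\rho$ is a positive integer, put
\[
I_1=(2\rho,3\rho],\qquad I_2=(\ell-3\rho,\ell-2\rho].
\]
A \emph{slot} of a folded $A$-graph is a pair $(x,a)$, with $a\in A^{\pm1}$, such that no edge labelled $a$ leaves the vertex $x$.

\begin{df}
A \emph{transit} of $w$ in a folded $A$-graph consists of steps $t_1\in I_1$, $t_2\in I_2$ and a path from $x$ to $y$ labelled $w_{t_1+1}\cdots w_{t_2-1}$, such that $(x,w_{t_1}^{-1})$ and $(y,w_{t_2})$ are distinct slots.

A random folded $A$-graph with $S$ vertices, not necessarily connected, is a \emph{$(\rho,\gamma)$-trap} for $w$ if with probability at least $\gamma$ it has at least $\gamma S$ transits of $w$.
\end{df}

Note that a transit is determined by $(x,t_1)$, and also by $(y,t_2)$.

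\begin{prop}\label{p:compress}
Choose $k$ arcs of exponent at most $\kappa$ in a marked graph $\Gamma$. Suppose that one random graph with $S$ vertices is a $(\rho,\gamma)$-trap for each of their labels. Then there is a compression $\Gamma\to\Gamma'$ that leaves the other arcs unchanged and replaces the chosen arcs by
\begin{enumerate}
\item a graph with $O(\gamma^{-1}S\log(2k)+\gamma^{-2}\kappa k)$ vertices, all of them marked, and
\item at most $4k$ arcs of length at most $3\rho$ and exponent at most $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be the disjoint union of $m=\lceil 20(\gamma^{-1}\log(2k)+\kappa k/\gamma^2S)\rceil$ independent samples of the trap. By Chernoff's bound we can fix $G$ so that each of the $k$ labels has at least $\gamma^2mS/2>8\kappa k$ transits in $G$.

To a transit of a label $w$ we attach two \emph{tails}: the vertex $x$ together with the first $\rho$ letters of $(w_1\cdots w_{t_1})^{-1}$, and the vertex $y$ together with the first $\rho$ letters of $w_{t_2}\cdots w_\ell$. They are different because the two slots are. By Lemma~\ref{l:apart}, a given pair consisting of a vertex and a word is the first tail of at most $2\kappa$ transits of $w$, and the second tail of at most $2\kappa$. We can therefore choose transits for the $k$ arcs one after another so that all $2k$ tails are distinct.

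Glue the middle part of each chosen arc to its transit, and discard the unused components of $G$. This leaves $2k$ paths, of lengths in $(2\rho,3\rho]$, attached to $G$ at slots. Fold together the common initial segments of paths attached at the same vertex. Since the tails are distinct, these segments are shorter than $\rho$. The resulting graph $\Gamma'$ is folded. In it the $2k$ paths have become trees rooted in $G$, with $2k$ leaves in all and hence at most $4k$ arcs. The label of each of these arcs is, up to inversion, a subword of an old label.

The first edge of each chosen arc has been identified with no other edge, and no old marked vertices have been identified. So Lemma~\ref{l:private} applies.
\end{proof}

We obtain traps by deleting edges from covers.

\begin{lem}\label{l:range}
Let $X$ be a random $F_N$-set of size $S$ with a random set of distinguished edges, and let $R\geq1$. Suppose that with probability at least $\beta$ the trajectory of $w$ crosses at most $R$ different distinguished edges, of which at least $\alpha R$ are crossed during $I_1$ and never after $I_1$, and at least $\alpha R$ are crossed during $I_2$ and never before $I_2$. Delete each distinguished edge independently with probability $1/2R$. The result is a $(\rho,\alpha^2\beta/16)$-trap for $w$.
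\end{lem}

\begin{proof}
Consider a trajectory as in the statement. With probability at least $(\alpha R)^2(2R)^{-2}(1-1/2R)^R\geq\alpha^2/8$, exactly two of its edges are deleted, one of each kind. The part between the last crossing of the first edge and the first crossing of the second is then a transit. Different initial points give different transits. The proportion of initial points giving a transit has mean at least $\alpha^2\beta/8$. So it is at least $\alpha^2\beta/16$ with probability at least $\alpha^2\beta/16$.
\end{proof}

\section{Random permutations and the square root bound}\label{s:linear}

Let the generators act on $S$ points by independent uniform permutations. Let $r(\ell)$ be the maximum, over reduced words of length at most $\ell$, of the probability that the trajectory returns to its initial point at some positive time. In this section $K=\lceil e^{\sqrt{\log n}}\rceil$ and $n\to\infty$.

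\begin{lem}\label{l:linear}
If $L\le n$ and $S=\lceil Le^{4\sqrt{\log n}}\rceil$, then $r(L)=o(1)$.
\end{lem}

\begin{proof}
Fix a word of length at most $S/2$ and one of its steps. The probability that the trajectory is closed, and crosses the edge of that step only once, is at most $2/S$. To see this, reveal the path forward from the initial point up to that step, and backward from the same point down to that step. The event requires that the one remaining edge is still unrevealed, and that it joins two given points.

Now take a word of length at most $K\ell\le S/2$, and call the times $0,\ell,2\ell,\dots$ checkpoints. With probability at least $1-2(K+1)r(\ell)$, no checkpoint has its position repeated within time $\ell$ before or after it. Suppose that this is so, but that the initial point is revisited. Choose a checkpoint $t$ and a time $t'\neq t$ with the same position and with $|t-t'|$ minimal. Then $|t-t'|>\ell$, so the checkpoint next to $t$ on the side of $t'$ lies strictly between them. By minimality its position occurs only once between $t$ and $t'$. The edge following it is therefore crossed only once in this loop. There are at most $(K+1)K\ell$ pairs $(t,t')$, so
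\[
r(K\ell)\le 3Kr(\ell)+3K^2\ell/S.
\]
Since $r(1)=1/S$, induction gives $r(K^j)\le 2K\cdot3^jK^j/S$ as long as $K^j\le S/2$. Take the least $j$ with $K^j\geq L$. Then $j\le\sqrt{\log n}+1$ and $r(L)\le2K^23^jL/S=o(1)$.
\end{proof}

\begin{prop}\label{p:sqrt}
In a marked graph, choose $k$ arcs of exponent at most $\kappa$ and total length $n'\le n$. There is a compression that leaves the other arcs unchanged and replaces the chosen ones by a graph with at most $(\sqrt{\kappa n'}+\kappa k)\,n^{o(1)}$ vertices.
\end{prop}

\begin{proof}
We may assume $\kappa\le n$. Subdivide the chosen arcs into at most $k+n'/L$ arcs of length at most $L=\lceil\sqrt{\kappa n'}\rceil$.

Suppose that $L\geq 20K$. Put $\rho=\lceil L/K\rceil$ and take $S$ as in Lemma~\ref{l:linear}. For a word of length between $10\rho$ and $L$, the edge of a given step is crossed more than once with probability at most $2r(L)=o(1)$. So Lemma~\ref{l:range} applies with all edges distinguished, $R=L$, $\alpha=1/2K$ and $\beta=1/2$. It gives a common trap for all these words, with $S=Ln^{o(1)}$ and $\gamma=n^{-o(1)}$.

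Apply Proposition~\ref{p:compress} to those of our arcs that have length at least $10\rho$. The number of arcs still to be treated grows by a factor at most $4$, and their maximal length drops to at most $10\rho\le20L/K$. Repeat with the new value of $L$. After $O(\sqrt{\log n})$ rounds these arcs are shorter than $20K$, and their number has grown by a factor $n^{o(1)}$. Each round adds at most $(\sqrt{\kappa n'}+\kappa k)n^{o(1)}$ vertices.
\end{proof}

\section{A random cover for long trajectories}\label{s:cover}

\begin{conv}\label{c:param}
In this section $q$ is an even integer tending to infinity. We take
\[
\nu=q^{50},\qquad \nu^{40}\le B\le\nu^{100},\qquad q^{35}\le Q\le2q^{35},\qquad \eps=q^{-3},\qquad s=\lceil\log^4B\rceil,
\]
where $B$ is a multiple of $\nu$ and $Q$ is prime. Note that $s=q^{o(1)}$. We fix a reduced word $w$ of exponent at most $q$ and length $L$, where $BqQ\le L\le q^{37}B$. All estimates are uniform in $w$.
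\end{conv}

\subsection{The construction}

Let $V$ be a set of size $B$ with pairwise disjoint subsets $V_a$, $a\in A^{\pm1}$, each of size $B/\nu$. For $a\in A$ choose independent uniform bijections
\[
\alpha_a:V- V_a\to V- V_{a^{-1}},\qquad \beta_{a,i}:V_a\to V_{a^{-1}}\quad(i\in\Z/q).
\]
They define an $A$-graph $Y$ on $V$, the \emph{base}, which is not folded. The edges given by the $\alpha_a$ are \emph{ordinary}, and those given by the $\beta_{a,i}$ are \emph{gates}.

For each $c\in\Z/q$, $a\in A$ and $y\notin V_a$, choose $h_c(y,a)\in\Z/Q$ independently and uniformly. We view $h_c$ as a linear function on chains of ordinary edges. Divide $\Z/Q$ into $q^2$ intervals $Z_{ij}$, $i,j\in\Z/q$, whose sizes differ by at most $1$. Let $a\in A$ act on $X=V\times\Z/q\times\Z/Q$ by the permutation
\[
(y,c,z)\cdot a=
\begin{cases}
(\alpha_a(y),\ c,\ z+h_c(y,a))&\text{if }y\notin V_a,\\
(\beta_{a,i}(y),\ c+j,\ z)&\text{if }y\in V_a\text{ and }z\in Z_{ij}.
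\end{cases}
\]
We call $c$ the \emph{color} and $z$ the \emph{register}. The distribution of $X$ does not depend on $w$.

The trajectory of $w$ in $X$ projects to a reduced path in $Y$, the \emph{base path}. Step $t$ crosses a gate exactly when it starts in $V_{w_t}$. Since the $V_a$ are disjoint, no two gate steps are adjacent.

Let $J$ be an interval containing $m$ gate steps. They cut the base path over $J$ into \emph{legs} $p_0,\dots,p_m$ made of ordinary edges; the first and last legs may be empty. Let $v_k$ be the integer chain of $p_k$, and let $c_k$ be the color along $p_k$. The register changes by $h_{c_k}(v_k)$ along $p_k$. The \emph{route} is the sequence of the $m$ pairs $(i,j)$ used at the gate steps. Given $Y$ and the initial state, the indices $i$ determine the base path, and the indices $j$ then correspond bijectively to the colorings $(c_1,\dots,c_m)$.

\begin{df}
The leg $p_k$ is \emph{free} in $J$ if, modulo $Q$, the chain $v_k$ is not in the span of the chains of the other legs of the same color. A gate step is \emph{free} if the legs on both sides of it are free in $[1,L]$.
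\end{df}

For a fixed route, the values $h_{c_k}(v_k)$ on the free legs are independent and uniform, and they are independent of the values on all other legs. Our goal is the following statement.

\begin{prop}\label{p:cover}
With high probability the trajectory of $w$ in $X$ has these properties.
\begin{enumerate}
\item Each interval of length $\ell\geq\nu^9$ contains between $\ell/3\nu$ and $3\ell/\nu$ gate steps.
\item For all but $O(sL/q\nu)$ gate steps, the next gate step is free and crosses a different edge of $X$.
\item If $n_e$ is the number of crossings of the gate edge $e$ of $X$, then $\sum_e n_e^2\le s^2L^2/(\nu|X|)$.
\end{enumerate}
\end{prop}

We will show that a base path with few self-overlaps has many free legs, and that a path with many free legs is unlikely to close up. Considering a shortest interval with many self-overlaps then completes the proof.

\subsection{Mixing in the base}

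Let $\Omega=\{(t,y):y\in V_{w_t}\}$ and $\Omega'=\{(t,y):y\in V_{w_t^{-1}}\}$. These are the positions just before and just after a gate step. Let $M:\ell^2(\Omega)\to\ell^2(\Omega')$ move mass through the gate with a uniformly random index $i$. Let $E:\ell^2(\Omega)\to\ell^2(\Omega')$ spread the total mass at each time $t$ uniformly over the points of $\Omega'$ with that time. Let $P:\ell^2(\Omega')\to\ell^2(\Omega)$ follow $w$ along ordinary edges to the next gate, discarding the mass if no gate is reached within $s\nu$ ordinary steps. The map $P$ comes from a partial injection. All three operators have norm at most $1$. Put $T=PM$.

We call $Y$ \emph{good} if:
\begin{enumerate}
\item[(Y1)] $\|M-E\|\le1/4$;
\item[(Y2)] for all $t,t'$, the map $P$ sends at most $2B/\nu^2$ points of time $t$ to time $t'$;
\item[(Y3)] any two simple paths of at most $s\nu$ ordinary edges, labelled by subwords of $w$, intersect in at most six components.
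\end{enumerate}

\begin{lem}\label{l:mix}
With high probability $Y$ is good. If $Y$ is good and $j\geq s/4$, then all entries of $T^j$ are $O(1/B)$.
\end{lem}

\begin{proof}
Condition (Y1) follows from (P2), applied to the $\beta_{a,i}$ for each $a\in A$.

For (Y2), reveal the path from a given point of time $t$. It meets itself with probability $O(s^2\nu^2/B)$. Otherwise its last edge is newly revealed, and this edge ends in $V_{w_{t'}}$ with probability at most $(1+o(1))/\nu$. So the count in (Y2) has mean at most $(1+o(1))B/\nu^2$. Exchanging two values of $\alpha_a$ changes the count by at most $2s\nu$, because at each step at most two of the paths use the affected edges. Now apply (P1) and take a union bound over $t,t'$.

For (Y3), there are at most $(BL)^2\le\nu^2B^4$ choices of two initial vertices and times. Reveal the two paths, each for $s\nu$ steps or until it reaches a gate. If their union has rank at least six, then six newly revealed edges end at vertices already seen. This has probability $O((s^2\nu^2/B)^6)$, so with high probability it never happens. Two simple paths that meet in $k\geq1$ components have a union of rank $k-1$.

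Now let $Y$ be good, and let $f\geq0$ have total mass at most $1$. By (Y2), the function $PEf$ has mass at most $2/\nu$ at each time. Hence $EPEf\le2/B$ pointwise, and $\|EPEf\|\le\sqrt{2/B}$. From $MPM=EPE+(M-E)PM+EP(M-E)$ we get
\[
\|T^2f\|\le\sqrt{2/B}+\tfrac12\|f\|.
\]
The same argument applies to the adjoint of $T$. So after $\lfloor s/8\rfloor$ or more applications of $T$, or of its adjoint, a point mass has norm $O(B^{-1/2})$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Free legs}

We call the base path over $J$ \emph{generic} if it has $m\geq\nu$ gate steps and there is a set $\mathcal I\subseteq\{1,\dots,m-1\}$ with the following properties: $|\mathcal I|\geq(1-\eps s)m$; the legs $p_k$, $k\in\mathcal I$, are simple paths of length at most $s\nu$; and their chains are linearly independent over $\mathbb Q$.

\begin{lem}\label{l:free}
Fix $Y$, an interval $J$ and the state at the start of $J$. The probability that the base path over $J$ is generic, but more than $sm/q$ of its legs are not free in $J$, is at most $B^{-10}$.
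\end{lem}

\begin{proof}
\emph{Step 1: no generic route is much more likely than it would be under uniform choices.} Generate $h$ by choosing $\theta_c(y,a)\in\mathbb R/\Z$ independently and uniformly, and rounding $Q\theta_c(y,a)$ to the nearest integer. The rounding errors are independent and centered. By Hoeffding's inequality, outside an event of probability $B^{-11}$ we have
\begin{equation}\label{e:round}
\operatorname{dist}\big(h_c(v)/Q,\ \theta_c(v)\big)\le\frac{\sqrt{s\nu}\,\log B}{Q}\le q^{-9}
\end{equation}
for all $c$ and all chains $v$ of simple paths of at most $s\nu$ ordinary edges labelled by subwords of $w$.

Fix a route with a generic base path, and a set $\mathcal I$ for it. By linear independence over $\mathbb Q$, the values $\theta_{c_k}(v_k)$, $k\in\mathcal I$, are independent and uniform. Prescribe the register at the end of every leg outside $\mathcal I$ and at the end of every $q^3$-th leg. There are $Q^{O(\eps sm)}$ ways to do this. For $k\in\mathcal I$, let $k'<k$ be the last earlier index with a prescribed register.

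The route requires the register at the end of $p_k$ to lie in a given $Z_{ij}$. Under \eqref{e:round}, this confines $\sum_{k'<l\le k}\theta_{c_l}(v_l)$ to a given interval of length $q^{-2}+Q^{-1}+2q^{-6}\le(1+\eps)q^{-2}$. These sums are again independent and uniform. So the probability that \eqref{e:round} holds and the route is followed is at most
\begin{equation}\label{e:route}
Q^{O(\eps sm)}\big((1+\eps)q^{-2}\big)^{|\mathcal I|}\le q^{-2m}\exp(O(\eps s^2m)).
\end{equation}

\emph{Step 2: few colorings are bad.} Fix a generic base path, and choose $c_1,\dots,c_m$ independently and uniformly. For $\mathcal J\subseteq\mathcal I$, the chains $v_k$, $k\in\mathcal J$, have a nonzero maximal minor. By Hadamard's inequality its absolute value is at most $(s\nu)^{|\mathcal J|/2}\le Q^{3|\mathcal J|/4}$. If these chains have rank $r$ modulo $Q$, the minor is divisible by $Q^{|\mathcal J|-r}$. Hence $r\geq|\mathcal J|/4$. From now on we work modulo $Q$. We have shown that a subspace of dimension $r$ contains at most $4r$ of the $v_k$ with $k\in\mathcal I$.

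Write each color as a pair $(c',c'')$, where $c'$ takes $q/2$ values and $c''$ takes two. Group the legs into classes according to $c'$. The members of $\mathcal I$ in a given class span, on average, at most $8m/q$ of the $v_k$ with $k\in\mathcal I$. Whether $v_k$ lies in the span of the \emph{other} members is independent of the class of $k$. So the expected number of $k\in\mathcal I$ for which $v_k$ is spanned by the other members of $\mathcal I$ in its own class is at most $8m/q$.

Let $\mathcal R$ be the direct sum, over the classes, of the spaces of linear relations among all legs in the class. Then $\mathbb E\dim\mathcal R\le8m/q+\eps sm+1\le9m/q$. Changing one color changes $\dim\mathcal R$ by at most $1$. By (P1), we have $\dim\mathcal R\le10m/q$ except with probability $\exp(-\Omega(m/q^2))$.

Fix such a choice of the $c'$, and suppose that more than $sm/q$ legs are not free. At least half of them share a value of $c''$. The elements of $\mathcal R$ supported on legs with this value form a subspace whose support includes all those legs. A random element of this subspace is nonzero on each of them with probability $1-1/Q$. So some element of $\mathcal R$ has a support of size at least $sm/4q$ on which $c''$ is constant. The probability of this is at most $4Q^{10m/q}2^{-sm/4q}\le e^{-m/q}$. Thus the proportion of bad colorings is at most $\exp(-\Omega(m/q^2))$.

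\emph{Step 3: summation.} There are at most $q^m$ base paths with $m$ gate steps, and each has $q^m$ colorings. Since $\eps s^2=o(q^{-2})$, Step 2 and \eqref{e:route} bound the required probability by $B^{-11}+\sum_{m\geq\nu}\exp(-\Omega(m/q^2))\le B^{-10}$.
\end{proof}

Divide an interval $J$ of length at least $\nu^9$ into consecutive \emph{blocks} of length $s\nu$, ignoring the remainder. A block is \emph{open} if it contains between $s/2$ and $2s$ gate steps and all the legs between these steps are free in $J$.

\begin{lem}\label{l:bridge}
Fix a good $Y$, an interval $J$ of length at least $\nu^9$, and states $x,x'\in X$. The probability that the trajectory over $J$ from $x$ ends at $x'$, and at least half of the blocks are open, is $O(s/|X|)$.
\end{lem}

\begin{proof}
By averaging, it suffices to bound the probability that the trajectory ends at $x'$ and one specified block is open. Describe a trajectory by its registers at the gate steps. A description occurs exactly when $h$ satisfies one linear equation for each leg. Split it into a head, which ends with the first gate step of the block, a tail, which begins with the last gate step of the block, and a middle part with $j$ legs. The middle legs are free, so the probability of the description is $Q^{-j}$ times the probability that the equations of the head and of the tail hold.

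Each $h$ satisfies the equations of at most one head and at most one tail. They are found by running forward from $x$ and backward from $x'$. It is therefore enough to bound, for a given head and tail, the sum of $Q^{-j}$ over the middle parts that join them.

A middle part with $j$ legs has $j-1$ gate steps. By Lemma~\ref{l:mix}, there are $O(q^{j-1}/B)$ choices of first indices at these steps that lead to the required time and base vertex. There are then $q^{j-2}$ choices of second indices that lead to the required color. Each pair of indices comes from at most $Q/q^2+1$ values of the register. As $j\le2s$, the middle parts with $j$ legs contribute
\[
O\big(B^{-1}q^{2j-3}(Q/q^2)^{j-1}Q^{-j}\big)=O\big(1/(BqQ)\big).
\]
Now sum over $j$.
\end{proof}

\subsection{Self-overlaps}

Divide $[1,L]$ into \emph{windows} of length $\nu^2$ and a remainder. A window is \emph{clean} if the base path over it is simple, any $s\nu$ consecutive steps in it include between $s/2$ and $2s$ gate steps, and at most $10\eps\nu$ of its legs are shorter than $\eps\nu$. The trajectory is \emph{regular} if $Y$ is good, all but $\nu^7$ steps lie in clean windows, and over each interval of length at most $\nu^9$ the base path traces a subgraph of rank at most $1$.

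\begin{lem}\label{l:regular}
With high probability the trajectory is regular. A regular trajectory satisfies part (1) of Proposition~\ref{p:cover}.
\end{lem}

\begin{proof}
Fix $h$ and reveal $Y$ along the trajectory over an interval of length $\ell\le\nu^9$. Call a newly revealed edge a collision if it ends at a vertex already visited. Each step is a collision with conditional probability $O(\ell\nu/B)$. So the probability that some interval of length $\nu^9$ has two collisions is $O(L\nu^{38}/B^2)=o(1)$.

Until the first collision, each ordinary step is followed by a gate step with conditional probability $(1+o(1))/\nu$. By Chernoff's bound, a window fails to be clean with probability $O(\nu^5/B)$. The expected number of steps outside clean windows is therefore $O(\nu^6)$, and Markov's inequality proves the first claim. The second follows by adding over windows.
\end{proof}

For steps $t<t'$, let $\lambda(t,t')$ be the largest $j\le s\nu$ such that $w_t\cdots w_{t+j-1}$ equals $w_{t'}\cdots w_{t'+j-1}$ or $(w_{t'-j+1}\cdots w_{t'})^{-1}$. By Lemma~\ref{l:apart}, each interval $J$ of length at least $\nu^9$ satisfies
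\begin{equation}\label{e:lambda}
\sum_{t<t'\text{ in }J}\lambda(t,t')\le|J|\sum_{j\le s\nu}2\Big(\frac{q|J|}{j}+1\Big)=O(q|J|^2\log B).
\end{equation}
A pair $t<t'$ is an \emph{overlap} if these two steps cross the same edge of $Y$. An interval $J$ is \emph{thin} if $|J|<\nu^9$, or if the sum of $\lambda$ over the overlaps in $J$ is at most $\eps^3\nu|J|$.

\begin{lem}\label{l:generic}
If the trajectory is regular, $J$ is thin and $|J|\geq\nu^9$, then the base path over $J$ is generic. If moreover at most $sm/q$ legs are not free in $J$, then at least half of the blocks of $J$ are open.
\end{lem}

\begin{proof}
We have $m=\Theta(|J|/\nu)$. Discard the first and last legs, the legs that do not lie in a clean window, and the legs shorter than $\eps\nu$. This removes $O(\eps m)$ legs. The remaining ones are simple and have length at most $s\nu$.

Two remaining legs have at most six maximal common segments, by (Y3). The overlaps along a common segment of length $j$ contribute at least $j^2/2$ to the sum of $\lambda$. Hence the unit vectors $u_k=v_k/\|v_k\|$ of the remaining legs satisfy
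\[
\sum_{k\neq l}\langle u_k,u_l\rangle^2\le\frac{24\,\eps^3\nu|J|}{(\eps\nu)^2}=O(\eps m).
\]
The left side is the sum of $(\mu-1)^2$ over the eigenvalues $\mu$ of the Gram matrix, so it bounds the dimension of the kernel. (This is a standard argument; compare~\cite{Al}.) After discarding $O(\eps m)$ further legs we are left with independent chains. This proves the first claim.

There are $\Theta(m/s)$ blocks, and all but a proportion $o(1)$ of them lie in clean windows. A leg that is not free spoils at most one block, and $sm/q=o(m/s)$. This proves the second claim.
\end{proof}

\begin{lem}\label{l:closed}
For each nonempty interval $J$, the probability that the trajectory is regular, $J$ is thin and the base path over $J$ is closed is $O(q^2/B)$.
\end{lem}

\begin{proof}
Suppose first that $|J|\geq\nu^9$. There are $qQ$ states above the initial base vertex. So Lemmas~\ref{l:free}, \ref{l:bridge} and~\ref{l:generic} give the bound $B^{-10}+O(s/B)$.

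Now let $|J|<\nu^9$. The base path is a closed reduced path in a graph of rank one. So it has the form $\sigma C^j\sigma^{-1}$, where $C$ is a simple cycle that shares no edge with $\sigma$, and $1\le j\le q$. If $j=1$, then one of the central three steps of $J$ is an ordinary step on $C$. If $j\geq2$, then the label of $C$ is cyclically reduced. In that case the subword of $w$ over $J$ and the number $j$ determine the interval of the first traversal of $C$, and one of its first two steps is ordinary. Thus there is a fixed list of $O(q)$ pairs $(J',t)$ such that, for one of them, the base path over $J'$ is closed and step $t$ crosses an ordinary edge used only once in $J'$.

Fix such a pair, the state at the start of $J'$, and one of the $qQ$ possible final states. Reveal $Y$ and $h$ forward from the first state and backward from the second, stopping at step $t$. The remaining edge must be unrevealed. It has the required endpoint and the required value of $h$ with probability at most $2/(BQ)$. The total is $O(q^2/B)$.
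\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cover}]
We first show that with high probability all intervals are thin. For steps $t<t'$, put $J(t,t')=[t,t')$ if $w_t=w_{t'}$, and $J(t,t')=(t,t')$ if $w_t=w_{t'}^{-1}$. If the pair is an overlap, the base path over $J(t,t')$ is closed. Call the overlap \emph{primary} if the trajectory is regular and $J(t,t')$ is thin. By Lemma~\ref{l:closed}, each pair is a primary overlap with probability $O(q^2/B)$.

Suppose that the trajectory is regular and some interval is not thin. In a shortest such interval all overlaps are primary. For each power of two $\ell$ between $\nu^9/2$ and $L$, fix $O(L/\ell)$ intervals of length at most $4\ell$ that together contain every interval of length in $[\ell,2\ell)$ as a subinterval. In one of these fixed intervals, the sum of $\lambda$ over primary overlaps exceeds $\eps^3\nu\ell$. By \eqref{e:lambda} and Markov's inequality, this has probability at most
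\[
\sum_\ell O\Big(\frac L\ell\cdot\frac{q\ell^2\log B\cdot q^2/B}{\eps^3\nu\ell}\Big)
=O\Big(\frac{q^{12}L\log^2B}{\nu B}\Big)=O\Big(\frac{\log^2B}q\Big)=o(1).
\]

So with high probability the trajectory is regular and all intervals are thin. Part (1) now holds by Lemma~\ref{l:regular}. Lemmas~\ref{l:generic} and~\ref{l:free}, with $J=[1,L]$, show that with high probability only $O(sL/q\nu)$ gate steps are not free. Consecutive gate steps in the same clean window cross different edges, and there are $O(L/\nu^2+\nu^7)$ other consecutive pairs. This proves (2).

For (3), we count pairs $t<t'$ of gate steps crossing the same edge of $X$, on the event that the trajectory is regular and all intervals are thin. By Lemma~\ref{l:closed}, the expected number with $|J(t,t')|<\nu^9$ is $O(L\nu^9q^2/B)=O(\nu^{11})$. For any other pair, the trajectory over $J(t,t')$ is closed in $X$ and starts above one of the sets $V_a$. Such a start has probability $2N/\nu$. So Lemmas~\ref{l:free}, \ref{l:bridge} and~\ref{l:generic} bound the probability for this pair by $O(s/(\nu|X|))$. Finally, there are at most $3L/\nu$ gate steps, and $L\geq|X|$. Thus $\sum_en_e^2$ has expectation $O(sL^2/(\nu|X|))$ on our event, and (3) follows from Markov's inequality.
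\end{proof}

\section{Traps for words longer than the trap}\label{s:long}

\begin{prop}\label{p:long}
Let $\Lambda$ be a sufficiently large even integer. Let $q=\Lambda^{100}$, and let $B$ and $Q$ be as in Convention~\ref{c:param}. Put
\[
S=2\Lambda^{42}BqQ,\qquad L=\Lambda^{80}BqQ,\qquad\rho=L/\Lambda.
\]
There is a random folded $A$-graph with $S$ vertices that is a $(\rho,\Lambda^{-10})$-trap for every reduced word of length $L$ and exponent at most $q$.
\end{prop}

\begin{proof}
Let $X$ be as in Section~\ref{s:cover}. It has $N|X|/\nu$ gate edges. Put each of them into a set $\mathcal H$ independently with probability $p=\Lambda^3\nu/|X|$. Give each gate edge $e$ an independent uniform sign $\psi(e)$.

Define a cover $\widehat X=X\times\{\pm1\}\times\Z/\Lambda^{42}$ of $X$, whose new coordinates we call the \emph{sign} and the \emph{height}. A gate edge $e\notin\mathcal H$ multiplies the sign by $\psi(e)$. An edge of $\mathcal H$, crossed in the positive direction, adds the sign to the height. Ordinary edges change neither coordinate. The distinguished edges of $\widehat X$ are those above $\mathcal H$. We check the hypothesis of Lemma~\ref{l:range} for a word $w$ as in the statement. Note that $|X|\le L\le q^{37}B$, so Proposition~\ref{p:cover} applies.

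\emph{Step 1: counting hits.} Call a step a \emph{hit} if it crosses an edge of $\mathcal H$. Condition on a trajectory in $X$ that satisfies Proposition~\ref{p:cover}. The numbers of hits in $I_1$ and in $I_2$ have mean $\Theta(\Lambda^{82})$, and the total number has mean $\Theta(\Lambda^{83})$. Each has variance at most $p\sum_en_e^2\le s^2\Lambda^{163}$. So with high probability all three numbers have the order of their means. Also $|\mathcal H|=O(\Lambda^3)$ with high probability.

By Proposition~\ref{p:cover}(2), the expected number of hits for which the next gate step is not free, or is again a hit, is
\[
O\Big(\frac{psL}{q\nu}+\frac{p^2L}\nu\Big)=O(s\Lambda^{-17})+o(1)=o(1).
\]
So with high probability there is a free gate step strictly between any two consecutive hits.

\emph{Step 2: the height is a simple random walk.} Let $b_i$ be the chain modulo $2$ of the gate edges of $X$ crossed strictly between the $i$-th hit and the next one. We claim that with high probability the $b_i$ are linearly independent.

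Condition now only on $Y$, the initial state, the route, the set $\mathcal H$, the set of hits, and the registers at all gate steps other than the free steps that are not hits. The conclusions of Step 1 depend only on these data, and we assume that they hold. Changing the register at a free gate step, within its interval $Z_{ij}$, changes only the required values of $h$ on two free legs. This does not affect the probability of the trajectory. So the remaining registers are independent, and each is uniform on a set of at least $Q/q^2-1-|\mathcal H|\geq q^{32}$ values.

Fix $i$, and condition further on all these registers except one, taken at a free step between the $i$-th hit and the next. Its different values give different edges $e$ of $X$. They give $b_i=b+e$ with $b$ fixed, and they leave the other $b_l$ unchanged. The vectors $b+e$ are affinely independent. So only $O(\Lambda^{83})$ of them lie in the span of the other $b_l$. Summing over $i$, the probability of a linear dependence is $O(\Lambda^{166}q^{-32})=o(1)$, as claimed.

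Between the $i$-th hit and the next, the sign is multiplied by $\psi(b_i)$. If the $b_i$ are independent, then the signs at the hits are independent and uniform, given the trajectory in $X$ and the set $\mathcal H$. So the total change $W_j\in\Z$ of the height after $j$ hits is a simple random walk.

\emph{Step 3: new edges at both ends.} Let the hits in $I_1$ have indices in $(n_1,n_2]$, and those in $I_2$ have indices in $(n_3,n_4]$. Put $r=\Lambda^{41}$ and consider the four events
\begin{align*}
&W_{n_2}-W_{n_1}\geq2r, && W_j-W_{n_2}\geq-r\ \text{ for all }j\geq n_2,\\
&W_{n_4}-W_{n_3}\geq2r, && W_{n_3}-W_j\geq-r\ \text{ for all }j\le n_3.
\end{align*}
The two on the left have probability $\Omega(1)$. By the reflection principle, the two on the right have probability $\Omega(\Lambda^{-1/2})$. All four are increasing in the steps of the walk, so by (P3) they hold together with probability $\Omega(1/\Lambda)$. The probability that $\max|W_j|\geq\Lambda^{42}/3$ is $e^{-\Omega(\Lambda)}$. So we may also require that the height does not wrap around $\Z/\Lambda^{42}$.

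The $r$ unit segments between $W_{n_2}-2r$ and $W_{n_2}-r$ are then crossed during $I_1$ and never later. Those between $W_{n_3}+r$ and $W_{n_3}+2r$ are crossed during $I_2$ and never earlier. Each distinguished edge lies over one unit segment. Therefore Lemma~\ref{l:range} applies with $R=\Theta(\Lambda^{45})$, $\alpha=r/R$ and $\beta=\Omega(1/\Lambda)$. We get $\alpha^2\beta/16=\Omega(\Lambda^{-9})\geq\Lambda^{-10}$. The resulting random graph does not depend on $w$.
\end{proof}

\section{Bounding the primitivity index}\label{s:proofs}

\begin{thm}\label{t:main}
Let $N\geq2$ and let $n$ be sufficiently large. Let $\Gamma$ be a marked graph with at most $n$ edges and at most $n^{1/3}$ arcs, all of exponent at most $\kappa$. Then $\Gamma$ has a compression into a cover of the rose of degree at most $\kappa n^{1/2-\delta}$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the least even integer with $\Lambda\geq n^{10^{-6}}$. It suffices to compress $\Gamma$ to a graph with at most $\kappa\sqrt{n/\Lambda}\,n^{o(1)}$ vertices, and then to complete this graph to a cover. If $\kappa>\Lambda$, then $\sqrt{\kappa n}\le\kappa\sqrt{n/\Lambda}$, and Proposition~\ref{p:sqrt} already does this. So assume $\kappa\le\Lambda$.

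In Proposition~\ref{p:long}, choose $B$ so that $\Lambda^{-12}\sqrt n\le S\le2\Lambda^{-12}\sqrt n$. Here $\nu=\Lambda^{5000}$ and $qQ=\Theta(\Lambda^{3600})$, so $B=\Theta(\Lambda^{-3654}\sqrt n)$ lies between $\nu^{40}$ and $\nu^{100}$, as required. Then $L=\Theta(\Lambda^{26}\sqrt n)$.

Subdivide each arc of $\Gamma$ into arcs of length $L$ and at most one shorter arc. Apply Proposition~\ref{p:compress}, with the trap of Proposition~\ref{p:long}, to the $k\le n/L$ arcs of length $L$. The graph in part (1) of that proposition has
\[
O\big(\Lambda^{10}S\log n+\Lambda^{20}\kappa n/L\big)=O\big(\kappa\Lambda^{-2}\sqrt n\log n\big)
\]
vertices. Outside it there remain at most $4n/L+n^{1/3}=O(\Lambda^{-26}\sqrt n)$ arcs. They have exponent at most $\kappa$, and their total length is at most
\[
12\rho\, n/L+n^{1/3}L=O(n/\Lambda).
\]
Proposition~\ref{p:sqrt} replaces them by a graph with at most $\kappa\sqrt{n/\Lambda}\,n^{o(1)}$ vertices.
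\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
The Stallings graph of a subgroup of rank $k\geq1$ has at most $3k$ arcs, so Theorem~\ref{thm:C} follows from Theorem~\ref{t:main}. For Theorem~\ref{thm:A}, take $H=\langle w\rangle$. Its Stallings graph is a circle with a single arc, labelled $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Suppose that a law as in the statement has length at most $d^{2+\delta}$. By \eqref{e:law} and Theorem~\ref{thm:A},
\[
d<2d^{\delta}\,d^{(2+\delta)(1/2-\delta)}\le2d^{1-\delta/2},
\]
which is false for large $d$.
\end{proof}

\end{document}
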